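\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ord}{\operatorname{ord}}

\title{A sharp exponential bound for the number of switches\\ of a holomorphic disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the number of switches of a holomorphic disk with boundary on a cleanly immersed exact Lagrangian by an exponential function of its energy, and we show that this rate is attained. The almost complex structure need not be integrable. It suffices that it preserve a complexification of the self-intersection locus or, for once-punctured disks in the conormal setting, that it and the locus be real analytic. For general smooth structures finiteness fails.
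\end{abstract}

\section{Introduction}

In this paper we find the optimal growth rate in the Finiteness Theorem of Cieliebak, Ekholm and Latschev \cite[Theorem 1.2]{CEL}, and we extend that theorem to non-integrable almost complex structures.

Let $(X,\om)$ be a symplectic $2n$-manifold with a smooth compatible almost complex structure $J$. Let $L\subset X$ be a properly immersed Lagrangian whose self-intersection locus is a compact submanifold $K$, along which two branches meet cleanly. Fix a relatively compact open neighbourhood $U$ of $K$. Let $\dot D$ be the closed unit disk $D$ with finitely many boundary punctures. A \emph{holomorphic disk} is a nonconstant continuous map $f:(\dot D,\p\dot D)\to(X,L)$, holomorphic in the interior, such that $f^{-1}(\bar U)$ is compact and
\[
 A(f):=\int_{f^{-1}(U)}f^*\om<\infty .
\]
A \emph{switch} is a boundary point mapped to $K$. If $X$ has a cylindrical end disjoint from $U$, then $A(f)$ is at most the Hofer energy.

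The theorem of \cite{CEL} says that, for exact $(X,L)$ with a nondegenerate convex end, the number of switches is bounded in terms of the energy and the number of punctures. It is proved by compactness and gives no rate. It requires their condition (K), which asks in particular that $J$ be integrable near $K$ and that the branches be $\R^n$ and $\R^k\times i\R^{n-k}$ in local holomorphic coordinates. We use the following two conditions instead.
\begin{itemize}
\item[(A)] $\om$ vanishes on $\pi_2(X,K)$.
\item[(C)] $K$ lies in a $J$-complex submanifold of real dimension $2\dim K$ (a germ along $K$ suffices).
\end{itemize}

\begin{theorem}\label{thm:fin}
If (A) and (C) hold, there is a constant $C$ such that every holomorphic disk $f$, with any number of punctures, has at most $Ce^{CA(f)}$ switches.
\end{theorem}

The same bound holds if switches are counted with their orders of vanishing. Exactness implies (A), and (K) implies (C). Condition (C) involves neither the branches of $L$ nor the angles between them. It holds if $J$ is integrable near $K$ and $K$ is real analytic. By the Cauchy--Kovalevskaya theorem it also holds if $\dim K=1$ and $J$ and $K$ are real analytic.

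If $\dim K\ge2$, the Nijenhuis tensor obstructs (C) even for real analytic data. Our second result covers this situation for disks with one puncture, which are the ones counted in the application to knot contact homology \cite{CELN}.

\begin{theorem}\label{thm:an}
Suppose that $J$ and $K$ are real analytic near $K$, and that $\om=d\lambda$ with $\lambda|_L=0$. Then there is a constant $C$ such that every holomorphic disk $f$ with one puncture has at most $Ce^{CA(f)}$ switches.
\end{theorem}

The main example is $X=T^*Q$ with $L=Q\cup NK$, the union of the zero section and the conormal bundle of $K\subset Q$. Already here, and even under (K), both bounds are optimal up to the value of $C$.

\begin{theorem}\label{thm:sharp}
For each $d\ge1$ there are a closed manifold $Q$, a connected submanifold $K$ of codimension $d$, and a compatible $J$ on $T^*Q$, cylindrical at infinity and satisfying (K), with the following property. There are once-punctured holomorphic disks with boundary on $Q\cup NK$ and Hofer energies $E_j\to\infty$ which change branch at least $e^{cE_j}$ times, for a constant $c>0$.
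\end{theorem}

Finally, neither (C) nor (A) can be deleted from Theorem~\ref{thm:fin}.

\begin{theorem}\label{thm:ex}
(a) There are a smooth knot $K\subset\R^3$, a smooth compatible $J$ on $T^*\R^3$, cylindrical at infinity, and a once-punctured holomorphic disk of finite energy with boundary on $\R^3\cup NK$ which changes branch infinitely often.

(b) There is a quadruple $(X,L,\om,J)$ satisfying (K) with unpunctured holomorphic disks of bounded area which change branch arbitrarily often.
\end{theorem}

We briefly place these results in context. Regularity and compactness for non-integrable $J$ and curves with a prescribed finite set of corners are due to Ivashkovich and Shevchishin \cite{ISh}. Switching disks in higher dimensions are used by Okamoto \cite{Ok}. As explained in \cite{CEL}, transversality controls the number of switches only when $K$ has codimension at least three in $L$. Reverse isoperimetric inequalities \cite{GS,Du,CHN} bound the length of the boundary linearly by the area. Theorem~\ref{thm:sharp} shows that they have no linear analogue for switches.

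Our proofs use no compactness theorem. Theorem~\ref{thm:fin} rests on a Moser-type estimate for $\log\log(1/\rho)$, where $\rho$ is the distance to the complexification of $K$. This function goes back to the work of Rosay and Elkhadhra on pluripolarity, see \cite{Ro}. Theorem~\ref{thm:an} uses Lewy's extension of solutions of elliptic equations to two complex variables \cite{Le,Mu}. A related extension underlies the reflection principle of Ivashkovich and Sukhov \cite{ISu} for a single branch.

Two questions remain. We do not know whether Theorem~\ref{thm:an} holds for several punctures when (C) fails. Also, the examples in Theorem~\ref{thm:sharp} have $\dim K=3$, so the rate for knots may be smaller.

\section{Local theory}

We use the metric $\om(\cdot,J\cdot)$. Let $r$ be the distance to $K$ and $U_s=\{r<s\}$. Put $k=\dim K$ and $d=n-k$. The positive constants $c,C$ are independent of $f$ and may change from line to line. A function on $X$ and its composition with $f$ are denoted by the same letter. Domain coordinates are $z=x+iy$, and $B_s=\{|z|\le s,\ y\ge0\}$.

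\subsection{Structure near $K$}

Along $K$ let $N=(TK\oplus JTK)^\perp$. The branches have tangent spaces $TK\oplus\Lambda_0$ and $TK\oplus\Lambda_1$, where $\Lambda_0,\Lambda_1$ are transverse Lagrangian subspaces of $N$. The labels $0,1$ are only used locally. Choose a submanifold $Y\supset K$ with $TY|_K=TK\oplus JTK$, and take it $J$-complex if (C) holds. Extend $N$ to a $J$-invariant complement $\pi:N\to Y$ of $TY$, and write $i$ for $J|_N$.

Near each point of $K$ both branches are linear in suitable smooth coordinates. Patching the corresponding flat connections gives a connection for which the branches are totally geodesic. Its exponential map identifies $X$ with $N$ near $K$, and $L$ with $\Lambda_0\cup\Lambda_1\subset N|_K$. Thus we have charts $(t,v,a,b)\in\R^k\times\R^k\times\R^d\times\R^d$, with $(t,v)$ coordinates on $Y$ and $(a,b)$ linear on the fibres, in which the branches are
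\[
 L_0=\{v=b=0\},\qquad L_1=\{v=a=0\}.
\]
Let $\nu$ be the position vector in the fibre and $\rho=|\nu|$. On $L$ the functions $\rho$ and $r$ are comparable. A unitary connection on $N$ defines a vertical projection $D\nu$. It is complex linear along $K$, and along all of $Y$ if (C) holds. So for tangent vectors $e$,
\begin{equation}\label{eq:CR}
 D\nu(Je)-iD\nu(e)=
 \begin{cases}O(r|e|)&\text{in general},\\ O(\rho|e|)&\text{if (C) holds.}\end{cases}
\end{equation}
Retract $N$ linearly onto $Y$, and then $Y$ onto $K$. This homotopy preserves the branches and fixes $K$. It therefore yields a $1$-form $\beta$ near $K$ with
\[
 d\beta=\om,\qquad \beta|_L=0,\qquad |\beta|\le Cr .
\]
Fix a small $\eps>0$ such that all of this is defined on $U_{5\eps}\subset U$.

\subsection{Stokes' theorem and regularity}

Away from its switches a holomorphic disk is smooth up to the boundary \cite[Theorem 2]{ISu}. We need the monotonicity lemma \cite[4.3.1, 4.7.2]{Si} only in balls of radius $\eps/4$ centred on $\{r=\eps\}$, where $L$ is embedded. It gives $\hbar>0$ with the following property.
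\begin{itemize}
\item[(M)] Let $\Delta\subset\dot D$ be a compact domain whose frontier in $\dot D$ is mapped into $U_{\eps/2}$. If $f(\Delta)$ meets $\{r=\eps\}$, then $\int_\Delta f^*\om\ge\hbar$.
\end{itemize}
A priori the switches form an arbitrary closed set, so we first justify integration by parts.

\begin{lemma}\label{lem:stokes}
Let $f$ be a continuous $W^{1,2}_{\rm loc}$ map with boundary on $L$. Let $\varphi$ be Lipschitz with compact support, and let $\gamma$ be a smooth $1$-form near $f(\operatorname{supp}\varphi)$ with $\gamma|_L=0$. Then $\int d\varphi\wedge f^*\gamma+\varphi f^*d\gamma=0$.
\end{lemma}

\begin{proof}
The statement is local. For a single linear branch it follows by reflection and mollification. In a chart near $K$, replace the components $a,b$ of $f$ by $(1-\eta/|a|)_+a$ and $(1-\eta/|b|)_+b$. Near each boundary point the new map has boundary on a single branch, so the identity holds for it. As $\eta\to0$ these maps converge to $f$ uniformly and in $W^{1,2}$.
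\end{proof}

\begin{lemma}\label{lem:holder}
There is $q>2$ such that every continuous holomorphic map $f:(B_1,[-1,1])\to(U_{4\eps},L)$ of finite area satisfies $\|df\|_{L^q(B_{1/2})}\le C$. With $\alpha=1-2/q$, these maps are uniformly $\alpha$-H\"older on $B_{1/2}$, and on $B_{1/4}$
\begin{equation}\label{eq:grad}
 |df(x+iy)|\le Cy^{\alpha-1},\qquad |df(x)|\le C\rho(x)^{-1/\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
For a cutoff function $\chi$, Lemma~\ref{lem:stokes} with $\gamma=\beta$ gives $\int\chi^2|df|^2\le C\int\chi|\nabla\chi||df|$. This bounds the energy on $B_{3/4}$.

An arc of length $\ell$ in $U_{4\eps}$ which is closed or has its ends on $L$ satisfies $|\int\beta|\le C\ell^2$. This is clear for $\ell\ge c$. Otherwise close the arc by a path in $L$ of length at most $C\ell$, and fill the loop by a cone. Now extend $|df|$ by zero to $y<0$, apply this inequality and Lemma~\ref{lem:stokes} to concentric circles, and average over the radius. We obtain
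\[
 \Bigl(\int_{|z-z_0|<s}|df|^2\Bigr)^{1/2}\le\frac Cs\int_{|z-z_0|<2s}|df|
 \qquad(|z_0|+2s<1).
\]
This is a reverse H\"older inequality, so Gehring's lemma \cite[Proposition V.1.1]{Gi} gives the $L^q$ bound. The H\"older bound follows by Sobolev embedding. For \eqref{eq:grad}, apply the mean value inequality \cite[Lemma 4.3.1]{MS} on a disk of radius $cy$, respectively on a half-disk of radius $c\rho(x)^{1/\alpha}$. By the H\"older bound the latter has boundary on a single branch.
\end{proof}

\subsection{The boundary curve near $K$}

\begin{lemma}\label{lem:green}
Let $h$ be smooth on the open upper half-plane, with $\Delta h\in L^1$, and suppose that $h$ extends continuously by zero to $\R\cup\{\infty\}$. For $1\le p<2$,
\[
 \sup_{\delta>0}\Bigl(\frac1\delta\int_{y<\delta}|\nabla h|^p\Bigr)^{1/p}\le C_p\int|\Delta h|\,y^{1/p-1}.
\]
The right side also bounds the $L^p$ norm of $\nabla h$ on any open subset of $\R$ up to which $h$ is smooth.
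\end{lemma}

\begin{proof}
Exhausting the half-plane by disks shows that $h$ is the Green potential of $\Delta h$. The Green function satisfies $|\nabla_zG(z,\zeta)|=\operatorname{Im}\zeta/(\pi|z-\zeta||z-\bar\zeta|)$. Scaling to $\zeta=i$ gives $\delta^{-1}\int_{y<\delta}|\nabla_zG|^p\le C_p(\operatorname{Im}\zeta)^{1-p}$. Now use Minkowski's inequality, and Fatou's lemma for the last assertion.
\end{proof}

The next lemma is a variant of Duval's argument \cite{Du}.

\begin{lemma}\label{lem:length}
Every holomorphic disk satisfies
\[
 \int_{\p\dot D\cap f^{-1}(U_{4\eps}\setminus K)}\bigl(|d(\pi\circ f)|+\rho|df|\bigr)\le CA(f).
\]
\end{lemma}

\begin{proof}
Let $g$ be one of the functions $v_i$ or $a_ib_j$, multiplied by a cutoff function in a chart. It vanishes on $L$, and $|\Delta(g\circ f)|\le C|df|^2$ because $f$ is holomorphic. Lemma~\ref{lem:green} with $p=1$ bounds the boundary integral of $|dg(J\p_xf)|$ by $CA(f)$.

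Let $e$ be tangent to $L_0$. Then $d(a_ib_j)(Je)=a_i\,db_j(Je)$. Since $L_0$ is totally real, $|e|\le C(|dv(Je)|+|db(Je)|)$. Moreover $|d\pi(e)|\le C|dv(Je)|+C\rho|e|$, since this holds along $K$ without the last term. So the integrand is bounded by a constant times the sum of finitely many terms $|dg(J\p_xf)|$. The same applies to $L_1$.
\end{proof}

\section{Proof of the Finiteness Theorem~\ref{thm:fin}}

Assume (A) and (C). Write $A=A(f)$ and $u=-\log\rho:f^{-1}(U_{4\eps})\to[1,\infty]$. The \emph{order} of a switch $z_0$ is
\[
 \ord(z_0)=\sup\{s:\ \rho(z)=O(|z-z_0|^s)\}.
\]
By Lemma~\ref{lem:holder} it is at least $\alpha$. Under (K) it is the asymptotic winding number of \cite{CEL}. We will bound the sum of the orders. The starting point is that $u$ is almost superharmonic, up to the boundary.

\begin{lemma}\label{lem:super}
If $0\le\varphi\le1$ is Lipschitz with compact support in $f^{-1}(U_{4\eps}\setminus Y)$, then
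\[
 -\int\la\nabla\varphi,\nabla u\ra\le C\int|\nabla\varphi||df|+CA .
\]
\end{lemma}

\begin{proof}
Let $\vartheta=\rho^{-2}\la i\nu,D\nu\ra$. By \eqref{eq:CR} we have $\vartheta(Je)=d\log\rho(e)+O(|e|)$. So $d\varphi\wedge f^*\vartheta$ has density $-\la\nabla\varphi,\nabla u\ra+O(|\nabla\varphi||df|)$.

Let $D^\perp$ be the component of $D\nu$ orthogonal to $\C\nu$. Differentiation gives
\[
 d\vartheta(e,e')=2\rho^{-2}\la iD^\perp e,D^\perp e'\ra+O(|e||e'|),
\]
where the error is a curvature term. By \eqref{eq:CR} again,
\[
 d\vartheta(e,Je)\ge2\rho^{-2}|D^\perp e|^2-C\rho^{-1}|D^\perp e||e|-C|e|^2\ge-C|e|^2 .
\]
Finally, if $e$ is tangent to $L_j$, then $D\nu(e)\in\Lambda_j+O(\rho|d\pi(e)|)$. As $\nu\in\Lambda_j$ and $\Lambda_j$ is Lagrangian, $|\vartheta(e)|\le C|d\pi(e)|$. Apply Stokes' theorem to $\varphi f^*\vartheta$ and bound the boundary term by Lemma~\ref{lem:length}.
\end{proof}

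\begin{proof}[Proof of Theorem~\ref{thm:fin}]
We may assume that there is a switch. Put $\Omega=f^{-1}(U_{2\eps})$.

\smallskip\noindent{\bf Step 1: The Dirichlet integral of $\log u$.}
Let $\chi$ be a cutoff function on $X$, equal to $1$ on $U_{2\eps}$ and supported in $U_{3\eps}$. Apply Lemma~\ref{lem:super} to $\varphi=\chi^2(1/u-1/T)_+$. Since $|\nabla\chi|\le C|df|$, the finite quantity $I_T=\int_{u<T}\chi^2|\nabla u|^2/u^2$ satisfies $I_T\le C\sqrt{I_TA}+CA$. Letting $T\to\infty$ gives
\begin{equation}\label{eq:loglog}
 \int_{\Omega\cap\{u<\infty\}}|\nabla\log u|^2\le CA .
\end{equation}

\smallskip\noindent{\bf Step 2: A short level set.}
Let $\ell(t)$ and $F(t)$ be the integrals of $|df|$ and $|\nabla u|$ over $\Omega\cap\{u=t\}$. The coarea formula, the Cauchy--Schwarz inequality and \eqref{eq:loglog} give
\[
 \int_1^\infty\Bigl(\ell(t)+\frac{F(t)}t\Bigr)\frac{dt}t\le CA .
\]
Fix a small $\delta>0$ and a large $t_0$, independently of $f$. By Sard's theorem there is a regular value $t$ of $u$ and of $u|_{\p D}$ with
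\begin{equation}\label{eq:level}
 t_0\le t\le t_0e^{1+CA/\delta},\qquad \ell(t)\le\delta,\qquad F(t)\le\delta t .
\end{equation}

\smallskip\noindent{\bf Step 3: Cutting the disk.}
Points of $L\cap\bar U_{2\eps}$ with $\rho\le e^{-t}$ satisfy $r\le Ce^{-t_0}$. Since $\ell(t)\le\delta$, each component of $\Omega\cap\{u=t\}$ that meets $\p D$ is therefore mapped into $U_{\eps/4}$. Hence it is a compact arc with both ends on $\p D$. Cut $D$ along these finitely many arcs, and let $\Delta$ be a closed piece containing a switch.

Walk around $\p\Delta$, starting at the switch. While we are on $\p D$ with $u>t$, the image stays in $U_{\eps/4}$, so we meet no puncture. The first point with $u=t$ is an end of a cutting arc. Along this arc $\Delta$ lies on the side $u>t$. So at its other end we continue along $\p D$ with $u>t$, and the argument repeats. Thus $\Delta$ is a disk without punctures, and $f(\p\Delta)\subset U_{\eps/4}$.

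The closed form $\om-d(\chi\beta)$ vanishes on $U_{2\eps}$ and has the same periods on $\pi_2(X,K)$ as $\om$. By (A) its integral over $f|_\Delta$ is zero. Lemma~\ref{lem:stokes} now gives
\[
 \int_\Delta f^*\om=\int_{\p\Delta\setminus\p D}f^*\beta\le C\delta<\hbar .
\]
By (M) we conclude that $f(\Delta)\subset U_\eps$. Also $\Delta\ne D$, for otherwise $f$ would have zero area.

\smallskip\noindent{\bf Step 4: Counting.}
Let $w=(u-t)_+$ on the pieces which contain a switch, and $w=0$ on the others. Then $w:D\to[0,\infty]$ is continuous, and it vanishes on an open set next to a cutting arc. Let $E_T$ be the Dirichlet integral of the Lipschitz function $w_T=\min(w,T)$.

Apply Lemma~\ref{lem:super} to $\varphi=\psi(w)$, where $\psi$ rises linearly from $0$ to $1$ on $[0,\eta]$, falls linearly to $0$ on $[\eta,T]$, and vanishes afterwards. Since $t$ is a regular value, letting $\eta\to0$ gives
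\[
 E_T/T\le F(t)+C\ell(t)+C\sqrt{E_TA}/T+CA .
\]
Together with \eqref{eq:level} this yields
\begin{equation}\label{eq:upper}
 \limsup_{T\to\infty}E_T/T\le Ce^{CA}.
\end{equation}

Take finitely many switches $z_j$ and numbers $0<s_j<\ord(z_j)$. Fix disjoint conformal half-disks centred at the $z_j$. In this paragraph implied constants may depend on $f$ and these choices, but not on $T$. By the Poincar\'e and trace inequalities, the mean of $w_T$ over each outer semicircle is $O(\sqrt{E_T})=O(\sqrt T)$. On the other hand, $w_T=T$ on a concentric half-disk of radius $e^{-T/s_j-O(1)}$. The Cauchy--Schwarz inequality along the radii gives
\[
 E_T\ge\sum_j\frac{\pi\,(T-O(\sqrt T))^2}{T/s_j+O(1)} .
\]
Comparing with \eqref{eq:upper} we get $\sum s_j\le Ce^{CA}$. Hence the sum of all orders is at most $Ce^{CA}$. Each order is at least $\alpha$, so the theorem follows.
\end{proof}

\section{Real analytic structures}

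Without (C) the error in \eqref{eq:CR} is not controlled by $\rho$, and Lemma~\ref{lem:super} is unavailable. In this section we prove the following substitute.

\begin{prop}\label{prop:local}
Let $J$ and $K$ be real analytic near $K$. There is $\theta\in(0,\frac12)$ such that every $f$ as in Lemma~\ref{lem:holder} has the following properties.

(a) $\sup_{[-\theta,\theta]}r\le C\bigl(\sup_{[\theta/2,\theta]}r\bigr)^c$.

(b) If $[-\theta,\theta]$ contains $l$ distinct switches, then $\sup_{[-\theta,\theta]}r\le Ce^{-cl}$.
\end{prop}

\subsection{Integrability along horizontal lines}

The first lemma does not use analyticity.

\begin{lemma}\label{lem:Lp}
There are $p>1$ and $s_0>0$ such that every $f$ as in Lemma~\ref{lem:holder} satisfies $\delta^{-1}\int_{B_{s_0}\cap\{y<\delta\}}|df|^p\le C$ for all $\delta>0$.
\end{lemma}

\begin{proof}
A half-disk of fixed radius is mapped into a chart. Each estimate below holds after halving the radius, and $\chi$ denotes a corresponding cutoff function on the domain. Trivialize $N$ unitarily and put
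\[
 \xi=(\nu,|v|^2)\in\C^{d+1},\qquad \sigma=(|\xi|^2+\eta^2)^{1/2},\qquad 0<\eta<1 .
\]
Then $\sigma\ge c(r^2+\eta)$ and $|\Delta\xi|\le C|df|^2$. By \eqref{eq:CR}, $|\bar\p\xi|\le Cr|df|$. All constants will be independent of $\eta$.

First let $\gamma=(r^2+\eta)^{-\kappa}\beta$. Since $|\beta|\le Cr$, for a small fixed $\kappa>0$ this form is bounded and $f^*d\gamma\ge c(r^2+\eta)^{-\kappa}|df|^2$. Lemma~\ref{lem:stokes} gives $\int\sigma^{-\kappa}|df|^2\le C$.

Next, since $\Lambda_0$ is Lagrangian, $\la i\xi,d\xi\ra$ restricts on $L_0$ to a combination of the $dt_j$ with coefficients quadratic in $a$. The same holds on $L_1$ with $b$ in place of $a$. Let $\gamma_0$ be the sum of these two expressions. Then $\gamma=\sigma^{-1-\kappa}(\la i\xi,d\xi\ra-\gamma_0)$ vanishes on $L$. The differential of $\sigma^{-1-\kappa}\la i\xi,d\xi\ra$ is a K\"ahler form on $\C^{d+1}$, comparable to $\sigma^{-1-\kappa}$ times the standard one. The contribution of $\gamma_0$ to $f^*d\gamma$ is at most $C\sigma^{-1-\kappa}(\rho|\nabla\xi||df|+\rho^2|df|^2)$ in absolute value. Hence
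\[
 f^*d\gamma\ge c\sigma^{-1-\kappa}|\nabla\xi|^2-C\sigma^{-\kappa}|df|^2,\qquad
 |f^*\gamma|\le C\sigma^{-\kappa}|\nabla\xi|+C|df| .
\]
Lemma~\ref{lem:stokes} with $\varphi=\chi^2$ now gives
\[
 \int\sigma^{-1-\kappa}|\nabla\xi|^2+\sigma^{-\kappa}|df|^2\le C .
\]

Up to a constant, this integrand bounds $|\Delta(a_ib_j\sigma^{-1-\kappa})|$. Apply Lemma~\ref{lem:green} with $p=1$ to $\chi a_ib_j\sigma^{-1-\kappa}$ and let $\eta\to0$. We find $\int\rho^{-\kappa}|\p_yb|\,dx\le C$ on the part of the real axis mapped to $L_0\setminus K$.

Choose $p>1$ so close to $1$ that $p-1\le\alpha\kappa$ and $\int(1+|df|^2)y^{1/p-1}\le C$. The latter is possible by the $L^q$ bound. By \eqref{eq:grad}, $|\p_yb|^p\le C\rho^{-\kappa}|\p_yb|$. By Lemma~\ref{lem:green} applied to $\chi v$, the derivative $\p_yv$ is bounded in $L^p(dx)$ off the switches. On $L_0$ we have $|df|\le C(|\p_yv|+|\p_yb|)$, and $L_1$ is treated in the same way. So $df$ is bounded in $L^p(dx)$ off the switches.

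Since $\nu$ is continuous and vanishes at the switches, $\chi\nu|_\R$ is bounded in $W^{1,p}$. By the theorem of M.~Riesz, the gradient of its harmonic extension is bounded in $L^p$ on every horizontal line. Lemma~\ref{lem:green} applies to the difference between $\chi\nu$ and this extension, and to $\chi v$. Finally $|df|\le C|\nabla(\nu,v)|$, because $K$ is totally real.
\end{proof}

\subsection{An almost holomorphic normal coordinate}

Fix $o\in K$ and real analytic coordinates $w\in\C^n$ centred at $o$, with $J(o)=i$ and $K=\R^k\times0$. Identify $X$ locally with $\{(w,\bar w)\}\subset\C^{2n}$. For $(w,w')\in\C^{2n}$ let $w^\perp$ denote the last $d$ components of $w$, and let $\ell(w,w')=w-w'$. On $X$ we have $|\ell|\le Cr$.

Extend $J$ holomorphically to a ball in $\C^{2n}$. The Cauchy--Riemann equation says $(J-i)\p f=0$ and $(J+i)\bar\p f=0$. Differentiating these and subtracting gives
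\begin{equation}\label{eq:second}
 \p\bar\p f=\Gamma(f)(\p f,\bar\p f)
\end{equation}
with a holomorphic family $\Gamma$ of bilinear maps. At the origin $\ker(J+i)=\{w=0\}$. So $\ell$ restricts to an isomorphism $\ker(J+i)\to\C^n$ near the origin. Its inverse $\Pi$ depends holomorphically on the point, and $w^\perp\circ\Pi$ vanishes at the origin.

Fix a smoothly bounded convex domain $\Omega$ in the upper half-plane, bounded and containing $[-2,2]\times(0,2]$. Let $\Omega^*$ be its mirror image and $\delta$ the distance to the boundary in either domain. In this subsection $f:\Omega\to X$ is holomorphic with
\begin{equation}\label{eq:small}
 |f|\le\tau,\qquad |df|\le\tau\delta^{\alpha-1},
\end{equation}
where $\tau$ is small. Note that any two points of $\Omega$ are joined by a path with $\int\delta^{\alpha-1}\le C$.

\begin{lemma}\label{lem:lewy}
There is a holomorphic map $\Phi:\Omega\times\Omega^*\to\C^{2n}$ with $\Phi(z,\bar z)=f(z)$ and
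\[
 \Phi_{z\zeta}=\Gamma(\Phi)(\Phi_z,\Phi_\zeta),\qquad |\Phi|\le C\tau,\qquad |\Phi_z(z,\zeta)|\le C|df(z)| .
\]
\end{lemma}

\begin{proof}
By a conformal change we may assume that $\Omega$ is the unit disk. Work with holomorphic maps $\Phi$ and the norm $\sup(|\Phi|+\delta(z)^{1-\alpha}|\Phi_z|+\delta(\zeta)^{1-\alpha}|\Phi_\zeta|)$. The boundary values $\operatorname{tr}\Phi$ of $z\mapsto\Phi(z,\bar z)$ define a bounded operator into $C^\alpha(\p\Omega)$. Harmonic extension, written as $g_1(z)+g_2(\bar z)$, gives a bounded right inverse $\mathcal P$. Put
\[
 \mathcal N(\Phi)=\int_0^z\!\!\int_0^\zeta\Gamma(\Phi)(\Phi_z,\Phi_\zeta).
\]
On a ball of radius $C\tau$, the map $\mathcal N$ has size $O(\tau^2)$ and Lipschitz constant $O(\tau)$. So the equation $\Phi=\mathcal P(f|_{\p\Omega}-\operatorname{tr}\mathcal N(\Phi))+\mathcal N(\Phi)$ has a solution in this ball.

Both $f$ and $\Phi(z,\bar z)$ solve \eqref{eq:second}. Their difference $h$ vanishes on $\p\Omega$, and $M=\sup\delta^{1-\alpha}|\nabla h|$ is finite. Subtracting the equations gives $|\Delta h|\le C\tau M\delta^{\alpha-2}$. The barrier $(1-|z|^2)^\alpha$ yields $|h|\le C\tau M\delta^\alpha$. The interior gradient estimate then yields $M\le C\tau M$, so $h=0$. The last inequality of the lemma follows from Gronwall's inequality for $\zeta\mapsto\Phi_z(z,\zeta)$, starting at $\zeta=\bar z$.
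\end{proof}

Put $\mu=|df|+\tau$. For $0<y_0<1$ let $R=[-1,1]\times[y_0,y_0+1]$, with bottom side $R_0$. The point of the next lemma is that both errors involve $r$ on $R_0$ only.

\begin{lemma}\label{lem:H}
If $\int_{R_0}|df|\le\tau$, there is a smooth map $H:R\to\C^d$ with $|H|\le C$ such that, for $t\in R_0$ and $0\le y\le1$,
\[
 |H(t)-w^\perp(f(t))|\le C\tau\,r(t),\qquad |\bar\p H(t+iy)|\le C\,r(t)\mu(t).
\]
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the Banach space of holomorphic maps $F:\Omega\to\C^{2n}$ with norm $\sup|F|+\sup|F'|/\mu$. Let $\mathcal O=\{\sup|F|<c_0,\ \sup|F'|/\mu<C_0\}$, with $c_0$ small and $C_0$ large. By Lemma~\ref{lem:lewy}, the maps $F_t=\Phi(\cdot,\bar t)$ lie in $\mathcal O$, at distance at least $c_0/2$ from its boundary.

For $F\in\mathcal O$, $t\in\Omega$ and $e\in\C^n$, let $V(F,t)e\in\mathcal B$ be the solution of the linear equation $V'=\Gamma(F)(F',V)$ with value $\Pi(F(t))e$ at $t$. Define
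\[
 Z(F,t)=-V(F,t)\,\ell(F'(t)).
\]
Both $V$ and $Z$ are holomorphic in $(F,t)$. Gronwall's inequality, and Cauchy's estimate in $F$ on a slightly larger set, give
\[
 \|V\|+\|D_FV\|\le C,\qquad \|\p_tV\|+\|Z\|+\|D_FZ\|\le C\mu(t).
\]

Let $t$ move along $R_0$. Then $\p_xF_t=\Phi_\zeta(\cdot,\bar t)$ solves the linear equation above with $F=F_t$. Its value at $t$ is $\bar\p f(t)=\p_xf(t)-F_t'(t)$, which lies in $\ker(J+i)$. Hence
\[
 \p_xF_t=Z(F_t,t)+V(F_t,t)\,\p_x\ell(f(t)).
\]
In particular $\|\p_xF_t\|\le C\mu(t)$. Put $G_t=F_t-V(F_t,t)\,\ell(f(t))$. When we differentiate, the terms with $\p_x\ell(f)$ cancel. So $\mathcal E_t:=\p_xG_t-Z(G_t,t)$ satisfies
\[
 \|\mathcal E_t\|\le C|\ell(f(t))|\,\mu(t)\le Cr(t)\mu(t)\qquad(t\in R_0).
\]

Extend $G$ to $R$ by solving $\p_yG_t=iZ(G_t,t)$. The solution stays in $\mathcal O$ because $\int\mu\,dy\le C\tau$. Since $Z$ is holomorphic, $\p_y\mathcal E=i\,D_FZ\cdot\mathcal E$, and thus $\|\mathcal E_{t+iy}\|\le C\|\mathcal E_t\|$. Now set $H(t)=w^\perp(G_t(t))$. Then $\bar\p H(t)=\frac12w^\perp(\mathcal E_t(t))$, which gives the second estimate. The first holds because $w^\perp\circ\Pi(f(t))=O(\tau)$.
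\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}

Fix $o\in K$, and identify $N_o$ with $\C^d$ by $w^\perp$. In suitable complex linear coordinates $e_j$ on $\C^d$ we have $\Lambda_0=\R^d$ and $\Lambda_1=\bigoplus e^{i\phi_j}\R$. By Dirichlet's approximation theorem there is an even integer $m$ with
\[
 \cos(m\phi_j)>\tfrac12\ \text{ for all }j,\qquad m\alpha>1,\qquad \tfrac1m+\tfrac1p<1 .
\]
The polynomial $\Psi(e)=\sum e_j^m$ satisfies $\operatorname{Re}\Psi(e)\ge c|e|^m$ on a conical neighbourhood of $\Lambda_0\cup\Lambda_1$. Below, $\tau$ is small depending on $o$ and $m$.

Suppose that $f(0)$ is close to $o$, and replace $f$ by $z\mapsto f(sz)$ for a small fixed $s$. By Lemma~\ref{lem:holder}, condition \eqref{eq:small} holds. By Lemma~\ref{lem:Lp}, $\|df\|_{L^p(R_0)}\le\tau/2$ for a sequence of heights $y_0\to0$. We prove the proposition with $\theta=s/8$, that is, on $I=[-\frac18,\frac18]$ after rescaling. This suffices. Indeed, finitely many neighbourhoods of points $o$ cover $K$. If $f(0)$ lies in none of them, then $r\ge c$ on $[-\theta,\theta]$ for small $\theta$, and both assertions are trivial.

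Let $P$ be a real polynomial of degree $l\ge1$ with all zeros in $I$ and leading coefficient $M\ge4^l$. Suppose that $E=\{z\in\C:P(z)\in[-1,1]\}$ lies in $[-1,1]$. We claim that
\begin{equation}\label{eq:key}
 \int_Ir^m\,dx\le CM^2\int_Er^m\,dx+C4^{-l},
\end{equation}
with $C$ independent of $P$.

Consider the Bernstein--Walsh weight $W=(P+\sqrt{P^2-1})^{-2}$, with the branch $|W|\le1$. It is holomorphic and nowhere zero on the upper half-plane, continuous up to $\R$, and positive on $\R\setminus E$. Moreover $|W|$ is comparable to $(1+|P|^2)^{-1}$. As $P$ has real zeros, it follows that $|W(x+iy)|\le C|W(x)|$. Let $S=W^{1/m}$ and $\Xi=\|rS\|_{L^m[-1,1]}$. We write $o(1)$ for errors which tend to zero with $y_0$, for fixed $f$ and $P$.

Let $H$ be given by Lemma~\ref{lem:H}. On $R$ we have $|\bar\p(SH)|\le g(x)$, where
\[
 g(x)=C\bigl(r(x)|S(x)|+o(1)\bigr)\,\mu(x+iy_0).
\]
By H\"older's inequality, the Cauchy transform $T$ of $\bar\p(SH)$ over $R$ satisfies
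\[
 \sup|T|\le C\sup_{|x'|\le1}\int_{-1}^1g(x)\log\frac4{|x-x'|}\,dx\le C\tau\Xi+o(1).
\]
Since $SH-T$ is holomorphic, $\int_{\p R}\Psi(SH-T)\,dz=0$. On $\p R\setminus R_0$ we have $|P|\ge M2^{-l}$. On $R_0$ we have $|H|\le Cr(x)+o(1)$. Using $\Psi(SH)=W\Psi(H)$ we obtain
\[
 \Bigl|\int_{R_0}W\,\Psi(H)\,dx\Bigr|\le C\tau\Xi^m+CM^{-2}4^l+o(1).
\]
For points of $L$ near $o$, the vector $w^\perp$ has length comparable to $r$ and makes a small angle with $\Lambda_0\cup\Lambda_1$. So Lemma~\ref{lem:H} gives $\operatorname{Re}\Psi(H(x+iy_0))\ge c\,r(x)^m-o(1)$. Take real parts, let $y_0\to0$, and use that $W>0$ on $\R\setminus E$. After absorbing $C\tau\Xi^m$ we get
\[
 \Xi^m\le C\int_Er^m\,dx+CM^{-2}4^l .
\]
On $I$ we have $1+P^2\le2M^216^{-l}$, so \eqref{eq:key} follows.

For (a), take the Chebyshev polynomial $P(z)=T_l(32z-3)$. Then $E=[\frac1{16},\frac18]$ and $M\le2^{6l}$. Optimizing $l$ in \eqref{eq:key} gives $\int_Ir^m\le C(\sup_Er)^{m/7}$.

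For (b), take $P=M\prod(z-x_j)$, where $x_1,\dots,x_l$ are the switches, and let $M\to\infty$. Then $E$ consists of $l$ real intervals of length $O(1/M)$, on which $r=O(M^{-\alpha})$. As $m\alpha>1$, the first term on the right of \eqref{eq:key} tends to zero. Hence $\int_Ir^m\le C4^{-l}$.

In both cases we conclude with $\sup_Ir\le C(\int_Ir^m)^{1/(m+1/\alpha)}$, which follows from the H\"older bound. \qed

\section{Proof of Theorem~\ref{thm:an}}

Identify $\dot D$ with the closed upper half-plane and write $A=A(f)$. Let $(x_-,x_+)\subset\R$ be a maximal interval on which $r<\eps/4$, and suppose that it contains a switch. Each such interval contributes at least $c$ to the integral in Lemma~\ref{lem:length}. So there are at most $CA$ of them, and it suffices to treat one.

Let $R(x)$ be the Euclidean distance from $x$ to $f^{-1}(X\setminus U_\eps)$. Starting at $x_0=x_-$, put
\[
 R_i=R(x_i),\qquad x_{i+1}=x_i+\theta R_i,\qquad I_i=[x_i-\theta R_i,\,x_i+\theta R_i].
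\]
Let $x_0,\dots,x_h$ be the points obtained in $[x_-,x_+]$. The corresponding $I_i$ cover this interval.

\smallskip\noindent{\bf Step 1: There are at most $C^{h+1}$ switches.}
Since $R$ is $1$-Lipschitz, $I_{i+1}$ contains the last quarter of $I_i$. Put $m_i=\sup_{I_i}r$, so that $m_0\ge\eps/4$. Proposition~\ref{prop:local}(a), on the half-disk of radius $R_i$ about $x_i$, gives $m_i\le Cm_{i+1}^c$. By induction $\log(1/m_i)\le C^{i+1}$. By Proposition~\ref{prop:local}(b), $I_i$ contains at most $C^{i+1}$ switches. It remains to prove $h\le C(A+1)$.

\smallskip\noindent{\bf Step 2: Half-annuli carry area.}
Discard the indices with $12R_i>x_+-x_-$. There are at most $1+12/\theta$ of them. For any other $i$, a semicircle about $x_i$ of radius in $[R_i,6R_i]$ has an end in $[x_-,x_+]$.

We claim that, for almost every such radius, the part of its image in $U_\eps$ has length at least a fixed $\delta>0$. Otherwise the whole image lies in $U_{\eps/2}$ and has length less than $\delta$. The enclosed half-disk contains no puncture, because the only puncture is at infinity. By Lemma~\ref{lem:stokes} with $\gamma=\lambda$, its area is at most $C\delta$. But it contains a point with $r=\eps$. For small $\delta$ this contradicts (M).

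Let $\mathfrak a$ be the measure $f^*\om$ restricted to $f^{-1}(U_\eps)$. By the claim and the Cauchy--Schwarz inequality, the two half-annuli about $x_i$ with radii in $[R_i,2R_i]$ and $[3R_i,6R_i]$ each have $\mathfrak a$-measure at least $c$.

\smallskip\noindent{\bf Step 3: Packing.}
Every interval lies in an interval at most six times as long from one of the three dyadic grids
\[
 \bigl\{2^{-l}\bigl([0,1)+j+(-1)^le/3\bigr):\ j,l\in\Z\bigr\},\qquad e=0,1,2 .
\]
Choose such an interval $J_i\supset[x_i-6R_i,x_i+6R_i]$, with $|J_i|\le72R_i$. Each interval is chosen a bounded number of times, since $x_{i+1}-x_i\ge\theta|J_i|/72$. Keeping a fixed proportion of the indices, we may assume that the $J_i$ are distinct, belong to one grid, and have lengths whose ratios are powers of $256$. They form a forest under inclusion.

The square $Q_i=J_i\times[0,|J_i|)$ contains both half-annuli about $x_i$. If $J_j\subsetneq J_i$, then $Q_j$ has diameter less than $R_i$, so it misses one of them. Thus, if $J_i$ has at most one child in the forest, then $Q_i$ minus the square of that child has measure at least $c$. These sets are disjoint, and at least half of the vertices of a forest have at most one child. Hence $h\le C(A+1)$. \qed

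\section{Examples}

\subsection{Two constructions}

\begin{lemma}\label{lem:pert}
Let $J_0$ be compatible and $0<\delta<1$. Let $f:S\to X$ be a continuous map from a disk or half-strip which is $J_0$-holomorphic outside a compact set $P$. Suppose that $f$ is a smooth immersion on the $\delta$-neighbourhood of $P$, and that
\begin{equation}\label{eq:sep}
 \dist(f(z),f(z'))\ge c\min(|z-z'|,\delta)\qquad(z\in P,\ z'\in S).
\end{equation}
If $\bar\p_{J_0}f$ is small, then $f$ is holomorphic for a compatible $J$ which equals $J_0$ outside the $\delta$-neighbourhood of $f(P)$ and satisfies $\|J-J_0\|_{C^l}\le C_l\,\delta^{-l}\|\bar\p_{J_0}f\|_{C^l}$ for all $l$. The constants are uniform if $c$ is fixed, $f(P)$ stays in a compact set, and the derivatives of $f$ and the inverse of $df$ are uniformly bounded on that neighbourhood of $P$.
\end{lemma}

\begin{proof}
The tangent planes of $f$ near $P$ are symplectic. On them define $J$ as the push-forward of $i$. On their symplectic complements define $J$ by polar decomposition with respect to $\om(\cdot,J_0\cdot)$. The result depends smoothly on $df$ and equals $J_0$ wherever $\bar\p_{J_0}f=0$. By the Cayley transform it is a section, along $f$, of a vector bundle over $X$. By \eqref{eq:sep}, in balls of radius comparable to $\delta$ centred on $f(P)$ the image of $f$ is a single graph. Extend the section in each ball and patch with a partition of unity at this scale.
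\end{proof}

Perturbations with disjoint supports which tend to zero in every $C^l$ combine to a smooth structure $J$.

Next let $Q$ be a closed real analytic Riemannian manifold, or flat $\R^3$. Give $T^*Q\cong TQ$ the form $dq\wedge dp$. Near the zero section there is a compatible integrable structure such that $x+iy\mapsto(\gamma(x),y\dot\gamma(x))$ is holomorphic for every unit speed geodesic $\gamma$ \cite{GSt,LS}. It preserves the plane spanned by the radial and geodesic vector fields, hence also its symplectic complement. Extend it, preserving this splitting, to a compatible $J_0$ which is cylindrical at infinity and for which these maps stay holomorphic after reparametrizing large values of $y$. A geodesic segment perpendicular to $K$ at both ends then gives a \emph{half-strip}. This is a once-punctured holomorphic disk with boundary on $Q\cup NK$, whose energy is comparable to the length of the segment.

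\subsection{Proof of Theorem~\ref{thm:sharp}}

We treat $d=1$. For general $d$, multiply $Q$ by a flat torus and $K$ by a point.

\smallskip\noindent{\bf Step 1: Long chords.}
Let $\Sigma$ be a closed oriented hyperbolic surface and $\gamma$ a nonseparating simple closed geodesic. Let $\pi_1\Sigma$ act on $T^2=\R^2/\Z^2$ by translations of the first coordinate, with $\gamma$ acting by $\sqrt2$. Put $Q=(\mathbb H^2\times T^2)/\pi_1\Sigma$, and let $K$ be the preimage of $\gamma$.

Choose two lifts $\tilde\gamma,\gamma'$ of $\gamma$ which bound a common component of the complement of all lifts. Let $g$ be the generating deck translation along $\tilde\gamma$. Let $c_j:[-T_j,T_j]\to\mathbb H^2$ be the common perpendicular of $g^{-j}\gamma'$ and $g^j\gamma'$, so that $T_j$ is comparable to $j$.

In $\Sigma$, the two ends of $c_j$ converge to geodesic rays $c_\pm$. These leave $\gamma$ perpendicularly, never meet it again, and spiral towards it in opposite directions. Hence they are nowhere tangent to themselves, to each other or to $\gamma$, and their crossings are discrete in $\Sigma\setminus\gamma$. Choose $b$ large and $\eta$ small such that $c_\pm([b-\eta,b])$ contains no crossing. Let $f_j$ be the half-strip over the geodesic $x\mapsto(c_j(x),0,1/j)$ in $Q$. From now on $j$ is large.

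Near $K$ use as coordinates on $Q$ the Fermi coordinate along $\gamma$, the coordinates of $T^2$, and the hyperbolic sine $\nu$ of the signed distance to $\gamma$. They extend to holomorphic coordinates on $T^*Q$. Considering geodesics normal to $K$, we see that on $NK$ the first three are real and $\nu$ is imaginary. So (K) holds. Along geodesics $\nu''=\nu$. By symmetry and analytic continuation,
\[
 \nu(f_j(z))=a_j\cosh z,\qquad 0<a_j\le Ce^{-T_j},
\]
for $|x|\le T_j-b+1$ and $y\le3\eta$. Let $\chi$ be a cutoff function equal to $1$ on $(-\infty,0]$ and to $0$ on $[\eta,\infty)$. Put $\chi_j=\chi(|x|-T_j+b)\,\chi(y-\eta)$ and $P_j=\operatorname{supp}d\chi_j$.

\smallskip\noindent{\bf Step 2: Separation.}
We claim that $f_j$ and $P_j$ satisfy \eqref{eq:sep} with $\delta=1/j$ and a uniform constant. Suppose that $z_j\in P_j$ and $z_j'$ violate this with constants tending to zero. The $f_j$ are uniformly immersed and $y_j-y_j'\to0$, so $|x_j-x_j'|$ is bounded below. Pass to a subsequence along which $y_j$ and the tangent vectors of $c_j$ at $x_j$ and $x_j'$, projected to $\Sigma$, converge. Each limit vector is tangent to $c_+$, $c_-$ or $\gamma$, and the two have the same foot point.

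If $y_j\to0$, this foot point lies in $c_\pm([b-\eta,b])$, contrary to the choice of $b$. Otherwise the two vectors coincide. Since there are no tangencies, both $T_j-|x_j|$ and $T_j-|x_j'|$ tend to infinity. Then $c_j(x_j')$ is within $o(1)$ of $g^lc_j(x_j)$ for some integer $l$ with $0<|l|\le Cj$. So in a local product chart of $Q$ the $T^2$-components differ by $\dist(l\sqrt2,\Z)\ge c/j$. This contradiction proves the claim.

The second coordinate on $T^2$ also gives $\dist(\operatorname{im}f_j,\operatorname{im}f_{j'})\ge c/j^2$ for $j'\ne j$.

\smallskip\noindent{\bf Step 3: Inserting switches.}
Let $N_j$ be a multiple of $4$ comparable to $e^{T_j/2}$. Choose distinct points $s_1,\dots,s_{N_j}\in(-1,1)$ and put
\[
 \Theta_j(z)=\prod_{l=1}^{N_j}\sqrt{\tanh\frac{z-s_l}2},\qquad 0\le y\le1,
\]
with square roots in the first quadrant. On $\R$ this function passes between $\R$ and $i\R$ at each $s_l$. For $|x|>1$ it is real on $\R$ and extends by reflection. We have $|\Theta_j|\le1$, and $\Theta_j\to1$ as $x\to\pm\infty$ because $4$ divides $N_j$. Each factor is within $Ce^{-|x|}$ of its limit, so $|\Theta_j-1|\le CN_je^{-|x|}$.

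Change the $\nu$-coordinate of $f_j$ to $a_j\cosh z\,\bigl(1+\chi_j(\Theta_j-1)\bigr)$. The new map has boundary on $Q\cup NK$ and changes branch at least $N_j$ times. It is $J_0$-holomorphic outside $P_j$. It differs from $f_j$ by $O(a_jN_j)=O(e^{-T_j/2})$ everywhere, and by Cauchy's estimates the same holds for each derivative near $P_j$. So the estimates of Step 2 persist.

Apply Lemma~\ref{lem:pert} with $\delta$ a small multiple of $j^{-2}$. The support of the $j$-th perturbation is disjoint from the other supports and the other disks. All supports lie in a fixed compact set disjoint from $K$. The $C^l$ norms are $O(j^{2l}e^{-T_j/2})$, which tends to zero. We obtain one smooth $J$ for which all the new disks are holomorphic. Their asymptotic Reeb chords are unchanged, so by Stokes' theorem their energies are comparable to $T_j$. \qed

\subsection{Proof of Theorem~\ref{thm:ex}}

(a) Choose a smooth knot $K$ which contains the segment $[-1,1]$ of the first coordinate axis and crosses this axis perpendicularly at $\pm2$. The half-strip over $[-2,2]$ is embedded. Near the origin it is $z\mapsto(z,0,0)\in\C^3$, and the branches are $\R^3$ and $\R\times i\R^2$.

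Choose disjoint closed disks $D_j$ centred at real points $x_j\to0$. Let $\chi_j$ be a real cutoff function supported in the interior of $D_j$ and equal to $1$ near a small interval $[x_j-s_j,x_j+s_j]$. Replace the second coordinate by
\[
 \sum_j\eps_j\chi_j(z)\sqrt{(z-x_j)^2-s_j^2}.
\]
The boundary now changes branch at every point $x_j\pm s_j$. Apply Lemma~\ref{lem:pert} to each summand separately, with a perturbation supported near the strip and over $D_j$. If $\eps_j\to0$ fast enough, these perturbations combine to a smooth $J$, which can be taken arbitrarily $C^\infty$-close to $J_0$.

(b) Let $X=\C\times(\C/\Z)\times\C$ and $L=S^1\times(\R/\Z)\times\Gamma$, where $\Gamma$ is a figure eight which equals $\R\cup i\R$ near its double point $0$. The standard structure satisfies (K). Let $\chi$ vanish for $|z|\le\frac13$ and equal $1$ for $|z|\ge\frac12$. The embedded disks
\[
 f_j(z)=\Bigl(z,\ 1/j,\ \eps_j\chi(z)z^{-j}\sqrt{1+z^{4j}}\Bigr),\qquad j\ge2,
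\]
are disjoint. On $|z|=1$ the square of the last component is $\eps_j^2(z^{2j}+z^{-2j})$. So $f_j$ has boundary on $L$ and changes branch $4j$ times. If $\eps_j\to0$ fast enough, the areas are bounded, and Lemma~\ref{lem:pert} makes all $f_j$ holomorphic for one smooth $J$ which is standard near $K$. \qed

\begin{thebibliography}{CELN}
\bibitem[CHN]{CHN} J.-P.~Chass\'e, J.~Hicks and Y.~J.~N.~Nho, \emph{Reverse isoperimetric inequalities for Lagrangian intersection Floer theory}, arXiv:2306.04761.
\bibitem[CEL]{CEL} K.~Cieliebak, T.~Ekholm and J.~Latschev, \emph{Compactness for holomorphic curves with switching Lagrangian boundary conditions}, arXiv:0903.2200.
\bibitem[CELN]{CELN} K.~Cieliebak, T.~Ekholm, J.~Latschev and L.~Ng, \emph{Knot contact homology, string topology, and the cord algebra}, arXiv:1601.02167.
\bibitem[Du]{Du} J.~Duval, \emph{On a result by Y.~Groman and J.~P.~Solomon}, arXiv:1502.04929.
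\bibitem[Gi]{Gi} M.~Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton University Press, 1983.
\bibitem[GS]{GS} Y.~Groman and J.~P.~Solomon, \emph{A reverse isoperimetric inequality for $J$-holomorphic curves}, arXiv:1210.4001.
\bibitem[GSt]{GSt} V.~Guillemin and M.~Stenzel, \emph{Grauert tubes and the homogeneous Monge--Amp\`ere equation}, J. Differential Geom. 34 (1991).
\bibitem[ISh]{ISh} S.~Ivashkovich and V.~Shevchishin, \emph{Reflection principle and $J$-complex curves with boundary on totally real immersions}, Commun. Contemp. Math. 4 (2002).
\bibitem[ISu]{ISu} S.~Ivashkovich and A.~Sukhov, \emph{Schwarz reflection principle, boundary regularity and compactness for $J$-complex curves}, arXiv:0711.1737.
\bibitem[LS]{LS} L.~Lempert and R.~Sz\H{o}ke, \emph{Global solutions of the homogeneous complex Monge--Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds}, Math. Ann. 290 (1991).
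\bibitem[Le]{Le} H.~Lewy, \emph{Neuer Beweis des analytischen Charakters der L\"osungen elliptischer Differentialgleichungen}, Math. Ann. 101 (1929).
\bibitem[MS]{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, AMS Colloquium Publications 52, 2004.
\bibitem[Mu]{Mu} F.~M\"uller, \emph{On the continuation of solutions for elliptic equations in two variables}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 19 (2002), 745--776.
\bibitem[Ok]{Ok} Y.~Okamoto, \emph{Legendrian non-isotopic unit conormal bundles in high dimensions}, arXiv:2410.15936.
\bibitem[Ro]{Ro} J.-P.~Rosay, \emph{Pluri-polarity in almost complex structures}, arXiv:0902.4452.
\bibitem[Si]{Si} J.-C.~Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in: Holomorphic curves in symplectic geometry, Birkh\"auser, 1994, 165--189.
\end{thebibliography}

\end{document}
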